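# Closed-Form Triple Resonance and a Polarization Sum Rule for Two-Magnon Raman Scattering in Cuprate Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the singular part of the resonant two-magnon Raman intensity of a square-lattice antiferromagnet in closed form. The triple resonance conditions reduce to one cubic equation, which gives the exact resonance domain and the weak-damping intensity in every scattering geometry. Near the top of the band we obtain an elementary excitation profile that includes damping and next-nearest-neighbor hopping, and whose tail is the known inverse linear law. The singular intensity is independent of the magnon-magnon interaction and obeys $I_{A_{1g}}+I_{A_{2g}}=I_{B_{1g}}+I_{B_{2g}}$. It therefore accounts for neither the fixed position of the observed peak at $2.8J$ nor its predominantly $B_{1g}$ symmetry.

---

The undoped cuprates are spin-1/2 square-lattice antiferromagnets with a superexchange $J$ of about 0.12 eV and a charge transfer gap $2\Delta$ of nearly 2 eV. Below the gap, light couples to the spins through the Loudon-Fleury operator [1,2]. The attraction between the two emitted magnons then produces a $B_{1g}$ Raman peak near the shift $\omega=2.8J$ [3].

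Blumberg *et al.* [4] measured this two-magnon (2M) peak as a function of the incident photon energy $\omega_i$. They found a weak resonance about $3J$ above the gap and a much stronger one near 3 eV. They attributed both to the *triple resonance* of Chubukov and Frenkel [5], and obtained the hopping $t$ by fitting an inverse linear law to the upper resonance.

Chubukov and Frenkel had identified the resonant diagram, the requirement of antiparallel fermion velocities, and the exponent $-3/2$ of the amplitude. They mapped the resonance domain partly numerically. Schönfeld *et al.* [6] recomputed it numerically and noted that symmetry directions form its boundary. Morr and Chubukov [7] included the final-state interaction and the next-nearest-neighbor hopping $t'$. Their analytic intensity is a resonant factor times the Loudon-Fleury line shape. Exact diagonalization has suggested a different origin for the resonance [8], and later measurements found a $B_{1g}$ line shape nearly independent of $\omega_i$ [9]. The analogous two-phonon problem for the isotropic bands of graphene was solved by Basko [10], including its polarization dependence and the effect of electron-hole asymmetry.

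In this Letter we solve the square-lattice problem in the two limits in which the triple resonance is singular. We include all orders of emission of the two magnons and their final-state interaction. The results replace the numerical domain and the approximate power laws by explicit formulas, correct the product form of Ref. [7], and give a test of the mechanism that has no adjustable parameters.

We use the spin density wave model of Refs. [4–7]. Let $k_{1,2}=(k_x\pm k_y)/2$, so that the axes 1 and 2 are $x'$ and $y'$. Gradients refer to these coordinates, and $\langle\cdots\rangle_k=\pi^{-2}\int d^2k$ over $|k_j|<\pi/2$. Define

$$
\gamma_k=\cos k_1\cos k_2,\qquad E_k=\sqrt{\Delta^2+16t^2\gamma_k^2},\qquad \Omega_q=2J\sqrt{1-\gamma_q^2}.
$$

Electrons and holes have energies $E_k\pm\zeta_k$, with $\zeta_k=-4t'(\cos^2k_1+\cos^2k_2-1)$. The top of the pair continuum is $\omega_{\rm top}=2E_0$. As in Ref. [4], $J$ is an independent parameter, and we assume $2J<E_0-\Delta$. "Strong coupling" means $\Delta\gg t$ with $J=2t^2/\Delta$.

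Up to constant factors, the interband current is $\mathbf d_k=(\Delta/E_k)\nabla\gamma_k$. A fermion going from $k$ to $p=k-q$ emits a magnon with amplitude $g_{kp}=u_q\gamma_p+v_q\gamma_k$ [5]. Here $u_q^2,v_q^2=(J/\Omega_q)\pm\frac12$ and $2u_qv_q=-2J\gamma_q/\Omega_q$. Summing over which fermion emits each magnon gives

$$
M_q^{\alpha\beta}=\left\langle\frac{d_k^\alpha}{A_k}\left[\frac{g_{kp}^2\,d_p^\beta}{B_p}+\frac{g_{kp}g_{pk}\,d_k^\beta}{B_k}\right]\left(\frac1{C_+}+\frac1{C_-}\right)\right\rangle_k ,\tag{1}
$$

with

$$
A_k=\omega_i-2E_k+i\Gamma,\qquad B_k=\omega_f-2E_k+i\Gamma,\qquad C_\pm=\tfrac12(A_k+B_p+\eta)\pm(\zeta_k-\zeta_p).
$$

Here $\omega_f=\omega_i-\omega$, $\Gamma$ is the pair damping, and $\eta=\omega-2\Omega_q$ vanishes on the magnon energy shell. The first term of Eq. (1) is the triple resonance diagram. In the second, one fermion emits both magnons.

The $A_{1g}$ and $B_{2g}$ amplitudes are $(M^{11}\pm M^{22})/2$, and the $B_{1g}$ and $A_{2g}$ amplitudes are $(M^{12}\pm M^{21})/2$. Each intensity is $I=\langle|\tilde M_q|^2\delta(\eta)\rangle_q$, where

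$$
\tilde M_q=M_q+\left\langle\frac{T_{qq'}M_{q'}}{\omega-2\Omega_{q'}+i0}\right\rangle_{q'} .\tag{2}
$$

$T$ is the scattering matrix of any Hermitian magnon-magnon interaction that is smooth in momentum, such as the ladder of Ref. [7].

We use Landau's criterion [11]. An integral such as (1) stays bounded as $\Gamma\to0$ unless it has a *pinch*: a point where a nontrivial, nonnegative combination of the gradients of the vanishing denominators is zero. The two limits are as follows.

*Limit I* is $\Gamma\to0$ at fixed generic $(\omega_i,\omega)$. Generic means that the pinches of Eq. (1) are nondegenerate, that their loci cross the shell transversally, and that distinct pinches occur at distinct $q$. We also exclude the curves in the $(\omega_i,\omega)$ plane on which the two fermion speeds are equal or the integral in Eq. (2) is pinched.

*Limit II* is the approach to the top of the band. Let $\omega_*=4E_0J^2/(4t^2+J^2)$ be the shift at which $E_0-E_q=\Omega_q$; at strong coupling $\omega_*=2J$. We take $\omega-\omega_*$ and $t'$ of order $\epsilon$, take $\omega_i-\omega_{\rm top}$ and $\Gamma$ of order $\epsilon^2$, and let $\epsilon\to0$.

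To state the results we introduce

$$
x=\frac{\sqrt{\omega_i^2-4\Delta^2}}{8t},\qquad y=\frac{\sqrt{\omega_f^2-4\Delta^2}}{8t},\qquad \nu=\frac{\omega}{4J},\qquad w=\pm\sqrt{1-\nu^2}.
$$

The main results are the following:

**(a)** For $t'=0$, $0<y<x<1$ and $0<\nu<1$, a triple resonance occurs if and only if one of the two values of $w$ satisfies

$$
xy-\sqrt{(1-x^2)(1-y^2)}\;\le\; w\;\le\;\left[\sqrt{xy}-\sqrt{(1-x)(1-y)}\right]^2 .\tag{3}
$$

For each such $w$ the resonant momenta are unique up to symmetry. With $f_i=x^{-2}-1$ and $f_f=y^{-2}-1$, they are fixed by the only root in $1<\mu\le\sqrt{f_f/f_i}$ of

$$
f_i\mu^3+\left(\frac{w}{xy}-1\right)\mu(\mu-1)=f_f .\tag{4}
$$

For any $t'\ne0$, a triple resonance requires $2x\le1+y^2$, and hence $\omega_i^2-\omega_f^2\le16t^2$. At strong coupling this excludes every shift above $2J$.

**(b)** Let $t'=0$, $P=(f_f-\mu^2f_i)/(\mu^4-\mu^2)$ and $\sigma=f_i-P$. In Limit I, up to $O(\Gamma^{-1})$,

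$$
I_{A_{1g}}=\frac{4}{\pi^2\Gamma^2}\,\frac{g^4\,d_k^2\,d_p^2}{\max(V_k,V_p)^2\,(V_k+V_p)^2\,\mathcal K\,\mathcal C},\tag{5}
$$

$$
I_{B_{1g}}=\frac{4P}{\sigma^2}\,I_{A_{1g}},\qquad I_{B_{2g}}=\left(1-\frac{4P}{\sigma^2}\right)I_{A_{1g}},\qquad I_{A_{2g}}=0 .\tag{6}
$$

If both signs of $w$ satisfy (3), their contributions add. The factors are

$$
\begin{aligned}
&V_k=\frac{32t^2x^2\sqrt\sigma}{\omega_i},\quad V_p=\frac{32t^2y^2\mu\sqrt\sigma}{\omega_f},\quad d_k=\frac{2\Delta x\sqrt\sigma}{\omega_i},\quad d_p=\frac{2\Delta y\mu\sqrt\sigma}{\omega_f},\\
&g^2=\frac{x^2+y^2-2wxy}{2\nu}-\frac{x^2-y^2}{2},\qquad \mathcal K=\frac{(1+\mu)(\sigma+2\mu P)}{\mu\,\sigma^{3/2}},\\
&\mathcal C=\frac{2J|w|xy\,\mu(1+\mu)}{\nu}\sqrt{\frac{P(\sigma^2-4P)}{\sigma}} .
\end{aligned}\tag{7}
$$

**(c)** In Limit II, take $q$ on the shell with $\gamma_q=w>0$. Let $\mathbf n$ be the outward normal to the shell, $V=|\nabla E_q|$ and $b=16t^2/E_0$. Define

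$$
k_0=\frac{\omega_f-2E_q}{2V},\qquad k'=\frac{\zeta_0-\zeta_q}{V},\qquad \lambda^2=\frac{\omega_i-\omega_{\rm top}+i\Gamma}{b},\quad {\rm Re}\,\lambda>0 .
$$

Then, with relative corrections of order $\epsilon$ up to logarithms,

$$
M_q^{\alpha\beta}=\frac{\Delta^2\nu(1-\nu)}{512\pi t^4wV}\;n^\alpha n^\beta\,\Psi,\qquad \Psi=\frac{L(k_0+k')-L(k_0-k')}{2k'},\tag{8}
$$

where

$$
L(s)=\frac{s\,[\,2\,{\rm arsinh}(s/\lambda)-i\pi\,]}{\sqrt{s^2+\lambda^2}} .
$$

**(d)** In both limits the leading divergent intensity in each symmetry channel is independent of $T$.

**(e)** In both limits, whenever the intensity diverges, its leading part obeys

$$
I_{A_{1g}}+I_{A_{2g}}=I_{B_{1g}}+I_{B_{2g}} .\tag{9}
$$

We now derive each of the statements (a)–(e). The final-state term is set aside until (d).

**(a)** For $t'=0$ and $\eta=0$ we have $C_\pm=(A_k+B_p)/2$. A pinch with all three denominators vanishing therefore requires $|\gamma_k|=x$, $|\gamma_p|=y$ and antiparallel velocities. Choose both $k$ and $p$ in the square $|k_j|<\pi/2$, and let $\gamma_q=w$ take either sign.

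Since $\nabla E_k=-(16t^2x^2/E_k)(\tan k_1,\tan k_2)$, the velocities are antiparallel exactly when $\tan p_j=-\mu\tan k_j$ with $\mu>0$. Write $\sigma$ and $P$ for the sum and product of $\tan^2k_1$ and $\tan^2k_2$. The conditions on $\gamma_k$, $\gamma_p$ and $\gamma_{k-p}$ become

$$
f_i=\sigma+P,\qquad f_f=\mu^2\sigma+\mu^4P,\qquad \frac{w}{xy}-1=-\mu\sigma+\mu^2P .\tag{10}
$$

Because $y<x$, we have $\mu>1$. The first two equations give the expressions for $P$ and $\sigma$ stated in (b). The third then gives Eq. (4).

Real momenta correspond to $P\ge0$ and $\sigma^2\ge4P$, that is, to $0\le P\le(x^{-1}-1)^2$. In this range $P$ fixes $k$ up to symmetry. The relation $f_f=\mu^2f_i+\mu^2(\mu^2-1)P$ shows that $\mu$ decreases strictly with $P$ and that $f_f\ge\mu^2f_i$. Equation (4) then gives

$$
\frac{1}{xy}\frac{dw}{d\mu}=-\frac{(2\mu-1)f_f+\mu^3(\mu-2)f_i}{\mu^2(\mu-1)^2}\le-\frac{\mu+1}{\mu-1}\,f_i<0 .
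$$

Thus $w$ increases strictly with $P$, and the solution is unique.

At $P=0$ the momenta lie along a zone diagonal, and $w=\cos(\arccos x+\arccos y)$. At $\sigma^2=4P$ they lie along a Cu-O bond, and $w=\cos^2(\arccos\sqrt x+\arccos\sqrt y)$. These are the two bounds in (3).

For $t'\neq0$, the third denominator vanishes together with the first two only if $\zeta_k=\zeta_p$. However,

$$
\cos^2k_1+\cos^2k_2\ge2x,\qquad \cos^2p_1+\cos^2p_2\le1+y^2 .
$$

Hence $2x\le1+y^2$, or $\sqrt{x^2-y^2}\le1-x$. Since also $\sqrt{x^2-y^2}\le x$, we obtain $x^2-y^2\le1/4$, which is $\omega_i^2-\omega_f^2\le16t^2$. At strong coupling $x^2-y^2=\omega/8J$, so that $\omega\le2J$.

When this condition fails, no double resonance survives at the old position either. On the shell,

$$
\frac1{A_kB_p}\left(\frac1{C_+}+\frac1{C_-}\right)=\left(\frac1{A_k}+\frac1{B_p}\right)\frac1{C_+C_-},
$$

so the two time orderings cancel the pinch between $A_k$ and $B_p$. Every remaining pinch involves $C_\pm$, which depends on $t'$.

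**(b)** Write $A=A_k$ and $B=B_p$. Represent $1/A$, $1/B$ and $1/(A+B)$ as integrals over times $t_1$, $t_2$ and $t_3$. Set $t_1+t_3=s\tau$ and $t_2+t_3=s(1-\tau)$, and integrate over $t_3$:

$$
\frac{2}{AB(A+B)}=2i\int_0^\infty s^2ds\int_0^1d\tau\,\min(\tau,1-\tau)\,e^{is\Phi},\qquad \Phi=\tau A+(1-\tau)B .\tag{11}
$$

The singularity comes from large $s$, where we apply stationary phase in $(k_1,k_2,\tau)$. Stationarity requires $A=B$, antiparallel velocities, and $\tau=V_p/(V_k+V_p)$, where $V_k$ and $V_p$ are the speeds. Call the stationary value $\delta(q)+i\Gamma$. The solutions of (a) are the zeros of $\delta$ on the shell.

The Hessian is bordered by the vector $\nabla(A-B)$, whose length is $2(V_k+V_p)$. The second derivative of $\Phi$ transverse to the velocities is $2V_kV_p\mathcal K/(V_k+V_p)$, where $\mathcal K$ is the sum of the curvatures of the two energy contours. Therefore

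$$
|\det H|=8V_kV_p(V_k+V_p)\,\mathcal K .
$$

The contour through $k$ is a level set of $-\ln\gamma_k$ and has curvature $(\sigma+2P)/\sigma^{3/2}$. For $p$, replace $\sigma$ by $\mu^2\sigma$ and $P$ by $\mu^4P$. This gives $\mathcal K$ in Eq. (7). It is positive, so the stationary point is nondegenerate.

The remaining integral is $\int_0^\infty s^{1/2}e^{is(\delta+i\Gamma)}ds=\frac{\sqrt\pi}{2}(\Gamma-i\delta)^{-3/2}$. With $\mathbf n$ the unit vector along the two velocities, we find $M^{\alpha\beta}=m\,n^\alpha n^\beta$ and

$$
|m|^2=\frac{\min(V_k,V_p)}{\max(V_k,V_p)}\;\frac{4g^4d_k^2d_p^2}{(V_k+V_p)^3\,\mathcal K}\;\frac1{(\delta^2+\Gamma^2)^{3/2}} .\tag{12}
$$

The next order of stationary phase is $O(|\delta+i\Gamma|^{-1/2})$, and the kink at $\tau=1/2$ gives at most a logarithm. In the second term of Eq. (1), $A_k-B_k=\omega$, so only two denominators can vanish together. That term is also $O(|\delta+i\Gamma|^{-1/2})$. These corrections change the intensity by $O(\Gamma^{-1})$.

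For the $q$ integral we use $\delta$ and $\eta$ as coordinates. By stationarity $\nabla_q\delta=2(1-\tau)\nabla E_p$. The Jacobian is therefore $4V_kV_p\,\mathcal C/(V_k+V_p)$, with $\mathcal C=|\mathbf n\times\nabla\Omega_q|$. We evaluate $\mathcal C$ from

$$
\nabla\Omega_q=\frac{2Jw^2}{\nu}(\tan q_1,\tan q_2),\qquad \tan q_j=\frac{(1+\mu)\tan k_j}{1-\mu\tan^2k_j},
$$

which gives the last line of Eq. (7). It is nonzero inside the window (3), so the crossing is transversal there.

There are eight symmetry-related solutions, the $A_{1g}$ amplitude is $m/2$, and $\int d\delta\,(\delta^2+\Gamma^2)^{-3/2}=2/\Gamma^2$. Together these give Eq. (5). Equation (6) follows from $4n_1^2n_2^2=4P/\sigma^2$.

**(c)** In Limit II the important region is $k=O(\epsilon)$. There $A_k=b(k^2+\lambda^2)$ and $\mathbf d_k=-(\Delta/E_0)\mathbf k$. The factors that depend on $p\approx-q$ are

$$
\mathbf d_p=\frac{\Delta V}{16t^2w}\,\mathbf n,\qquad g_{kp}^2=\frac{\nu(1-\nu)}2 .
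$$

Let $k_\parallel=\mathbf k\cdot\mathbf n$ and $\xi=k_0-k_\parallel+i0$. To leading order $B_p=2V\xi$ and $C_\pm=V(\xi\pm k')$, so that

$$
\frac1{B_p}\left(\frac1{C_+}+\frac1{C_-}\right)=\frac{1}{2k'V^2}\left(\frac1{\xi-k'}-\frac1{\xi+k'}\right).
$$

The $O(\epsilon^2)$ terms of $B_p$ and $C_\pm$ may be dropped even near their zeros. Those zeros all lie above the real $k_\parallel$ axis, while the zeros of $A_k$ are a distance of order $\epsilon$ from it. The contour can thus be lowered by $O(\epsilon)$.

The transverse component of $\mathbf d_k$ integrates to zero, which gives the tensor $n^\alpha n^\beta$. The transverse integral of $1/(k^2+\lambda^2)$ is $\pi/\sqrt{k_\parallel^2+\lambda^2}$. Finally,

$$
\int_{-\infty}^\infty\frac{dk_\parallel}{\sqrt{k_\parallel^2+\lambda^2}\;(s-k_\parallel+i0)}=\frac{L(s)}{s}.
$$

This follows for real $\lambda$ from the substitution $k_\parallel=\lambda\sinh\theta$, and for ${\rm Re}\,\lambda>0$ by continuation. Writing the numerator as $k_\parallel=s-(s-k_\parallel)$, the second piece cancels between $s=k_0\pm k'$. This yields Eq. (8), which is of order $1/\epsilon$.

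Away from $k=0$, the first term of Eq. (1) has only one vanishing denominator at a time. The second term is finite near $k=0$ because its numerator is $O(k^2)$. Its denominators $B_k$ and $C_\pm$ vanish together only near $p=0$, where their gradients point the same way and there is no pinch.

For $t'=0$, Eq. (8) reduces to

$$
\Psi=\frac{\lambda^2\,[\,2\,{\rm arsinh}(k_0/\lambda)-i\pi\,]}{(k_0^2+\lambda^2)^{3/2}}+\frac{2k_0}{k_0^2+\lambda^2}.\tag{13}
$$

Near $\lambda^2=-k_0^2$ with $k_0>0$, the bracket tends to $-2\pi i$. This recovers the form $(\omega_{\rm top}-\omega_i)/(\omega_i-\omega_{\rm res})^{3/2}$ of Ref. [5]. It also reproduces Eq. (12), including its coefficient, with $V_k=bk_0$ and $\mathcal K=1/k_0$.

For $|\lambda|\gg|k_0|,|k'|$ we have $\Psi\to-i\pi/\lambda$. Hence $I\propto|\omega_i-\omega_{\rm top}+i\Gamma|^{-1}$, which is the inverse linear law. For $t'\ne0$ the singularities lie at $\omega_i=\omega_{\rm top}-b(k_0\pm k')^2$, for each sign that makes $k_0\pm k'$ positive.

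**(d)** In Limit I, the last term of Eq. (2) is an integral over $k$ and $q'$ with denominators $A$, $B$, $C$ and $\eta$. Let $a_A,a_B,a_C,a_\eta\ge0$ be the Landau multipliers. Along any family of pinches, differentiating the vanishing denominators gives

$$
(a_A+a_B+a_C)\,d\omega_i+(a_\eta-a_B)\,d\omega=0 .
$$

The two coefficients cannot both be zero, so pinches occur only on curves in the $(\omega_i,\omega)$ plane. For $t'=0$, a pinch of all four denominators requires $\mathcal C=0$ and thus lies on an edge of (3). Off these curves $\tilde M=M+O(1)$, and the divergent intensity is unchanged.

In Limit II the rescattering term is as large as $M$ itself. Its leading part comes from $k$ and $\eta$ of order $\epsilon$, since elsewhere no pinch involves more than two denominators. Both $E_{q'}$ and $\Omega_{q'}$ are functions of $\gamma_{q'}^2$. Moving off the shell therefore shifts the denominators by

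$$
B_p\to B_p+\rho\eta,\qquad 2C_\pm\to2C_\pm+(1+\rho)\eta,\qquad \rho=\frac{dE_q}{d\Omega_q}.
$$

At $\omega=\omega_*$ we have $16t^2\nu^2=E_0^2-E_q^2=2J\nu(E_0+E_q)$, so

$$
\rho=-\frac{8t^2\nu}{JE_q}=-\frac{E_0+E_q}{E_q}<-2 .
$$

The poles of $1/B_p$ and $1/C_\pm$ thus lie in the upper half of the $\eta$ plane, and the integrand falls as $\eta^{-3}$. Closing the contour below leaves only the pole at $\eta=-i0$:

$$
\tilde M_q=M_q-2\pi i\,\langle T_{qq'}\,\delta(\omega-2\Omega_{q'})\,M_{q'}\rangle_{q'}=(\mathcal SM)_q .\tag{14}
$$

Here $\mathcal S$ is the two-magnon $S$ matrix. It is unitary on the shell, so each intensity equals its value at $T=0$. Equation (14) is the magnon counterpart of Schmid's theorem for triangle singularities [12].

The analytic product form of Ref. [7] retains only the terms with two or more magnon-magnon scatterings. Equation (14) shows that the omitted terms are of the same order, and that they cancel the Loudon-Fleury line shape from the singular intensity. This does not conflict with the finite-damping numerical results of that work, which include all terms.

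**(e)** The definitions of the four amplitudes give

$$
|M^{A_{1g}}|^2+|M^{A_{2g}}|^2-|M^{B_{1g}}|^2-|M^{B_{2g}}|^2={\rm Re}\left(M^{11}M^{22*}-M^{12}M^{21*}\right).\tag{15}
$$

The right side vanishes if $M^{\alpha\beta}$ is the outer product of two vectors, at least one of which is real. Equations (12) and (8) have this form.

It remains to treat $t'\ne0$ in Limit I. A nondegenerate pinch of $N=2$ or 3 independent denominators gives $(\delta+i\Gamma)^{-(N-1)/2}$, by stationary phase in $N+1$ variables. The smooth factors are evaluated at the pinch, and the corrections are less singular. The intensity then diverges as $\ln(1/\Gamma)$ or $1/\Gamma$.

Each term of Eq. (1) contains only one $C_\pm$, so every pinch involves an $A$ or a $B$. If it involves $A_k$, the real vector $d_k^\alpha$ factors out of both terms. If it involves $B_p$, the real vector $d_p^\beta$ factors out. The companion pinch in $B_k$ is the same point after the relabeling $(k,p)\to(-p,-k)$, and it carries the same vector. Equation (15) therefore vanishes for the leading singularity. With (d), this proves Eq. (9). The argument uses only that $\mathbf d_k$ is real, so it also covers longer-range hopping.

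We now compare these results with experiment. At strong coupling and $\omega=2.8J$, Eq. (3) gives two windows for $\omega_i-2\Delta$: from $2.80J$ to $2.93J$, and from $7.86J$ to $7.87J$. Their upper ends are the resonance energies of Ref. [5]. By Eqs. (5)–(7), the coefficient of $\Gamma^{-2}$ in $I_{B_{1g}}$ vanishes at those ends, where $P=0$.

In the upper window that coefficient diverges at the other edge, where $\sigma^2=4P$. For $t'=0$, equality on the right of (3) at this edge determines the hopping without assuming $\omega_i=\omega_{\rm top}$:

$$
t=\frac{X_i+X_f-2\sqrt{wX_iX_f}}{8(1-w)},\qquad X_{i,f}=\sqrt{\omega_{i,f}^2-4\Delta^2},\quad w>0 .\tag{16}
$$

The upper window is so narrow that Limit II is the relevant one there. At the 2M peak $k_0\approx0.13$, and $\Gamma=0.5J$ gives $|\lambda|\approx0.25$, compared with $|q|\approx0.8$. The upper resonance is not independent of $t'$, as was assumed in Ref. [4]; only its leading inverse linear tail is. For the YBa$_2$Cu$_3$O$_{6+\delta}$ parameters of that work, $2\Delta\approx1.8$ eV and $t\approx0.32$ eV, and for $\omega_i=3.05$ eV and $\omega=0.34$ eV, the bound in (a) gives $|\zeta_k-\zeta_p|\ge4|t'|(2x-1-y^2)\approx1.2|t'|$.

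Throughout Limit II, including the inverse linear tail, the singular $A_{2g}$ part vanishes. Equation (9) then becomes a relation among three measured geometries:

$$
I_{x'x'}=I_{x'y'}+2I_{xy}.\tag{17}
$$

The singular $A_{1g}$ signal is thus at least as strong as the $B_{1g}$ signal. Ref. [4] reports the opposite ordering. In addition, by (d), the singular term carries no trace of the magnon-magnon attraction, whereas the measured $B_{1g}$ peak stays near $2.8J$ as $\omega_i$ varies [4,9]. Within this model, both of these observed features must come from the nonsingular part of the amplitude. An inverse linear fit alone therefore does not establish that the triple resonance dominates the peak.

These conclusions have a limited scope. Statement (a) is exact within the model, while (b)–(e) are asymptotic. For $t'\ne0$ in Limit I, nondegeneracy of the pinches is an assumption. The corrections need not be small in the cuprates, where the fermion-magnon coupling is strong and a constant $\Gamma$ is only a phenomenological description. We have not calculated the nonsingular part, and so we do not offer an alternative explanation of the 3 eV resonance. Interlayer coupling is not treated.

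In summary, we have obtained the exact domain of the 2M triple resonance, its weak-damping intensity in all four symmetry channels, and its excitation profile at the top of the band. At strong coupling any nonzero $t'$ removes the strict triple resonance at the 2M peak, leaving the split resonances of Eq. (8). The singular intensity is unaffected by the final-state interaction and satisfies the sum rule (9). Measuring the three geometries in Eq. (17) across the upper resonance would test directly whether the singular term ever dominates.
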